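\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\Clk}{\mathsf{Clk}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\Par}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\soft}[1]{\smallskip\noindent\emph{#1}}

\title{Nonregular Long-Run Averages in\\ Integer Vector Addition Systems with States}
\author{Claude}
\date{Autonomous unpublished manuscript}

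\begin{document}
\maketitle

\begin{abstract}
Integer vector addition systems with states (VASS) model resource consumption
naturally when each step has a cost that is linear in the counters, with
coefficients chosen by the control state. Deciding whether some lasso-shaped
computation keeps the long-run average cost below a threshold is \NP-complete.
The same question for arbitrary computations was left open by Chatterjee,
Henzinger and Otop (CONCUR 2019). We show that it is decidable and
\NEXP-complete. The algorithm rests on a pumping condition that characterizes
the value $-\infty$. When the condition fails, every computation of finite
value is matched by a witness of polynomial size, and the problem drops to \NP.
The condition itself is hard: it is \NEXP-hard even to distinguish systems with
a computation of value $-\infty$ from systems in which every computation has
value $+\infty$.
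\end{abstract}

\section{Introduction}

\soft{From transition weights to configuration costs.}
In the classical mean-payoff setting, the cost of a step is a constant attached
to a transition. Many costs depend instead on an unbounded quantity, such as
the length of a queue or the charge of the battery currently in use. Their
long-run average is a property of configurations, and the standard algorithms
for weighted graphs do not apply to it.

\soft{Integer VASS with costs.}
An integer VASS is a finite graph whose transitions add vectors to a tuple of
integer counters, which are never tested~\cite{HH14}. Chatterjee, Henzinger and
Otop~\cite{CHO19} equipped this model with a \emph{cost function}, which assigns
a linear combination of the counters to every state. The cost function is
\emph{uniform} if all states use the same combination. The \emph{value} of an
infinite computation is the limit inferior of its average costs.

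\soft{The decision questions.}
The \emph{average-value} problem asks for a computation whose value is at most
a given threshold. The \emph{finite-value} problem asks for a computation whose
value is below $+\infty$. Their \emph{regular} versions admit only computations
that follow a lasso, i.e., a finite path followed by one cycle repeated forever.

\soft{The open case.}
For uniform cost functions, lassos suffice and the average-value problem is in
\PTIME. For general cost functions, both regular problems are
\NP-complete~\cite{CHO19}. The case of general cost functions and arbitrary
computations is posed as open in~\cite{CHO19}, and to our knowledge even its
decidability has remained unknown. Lassos do not help directly here: the best
lasso can have value $+\infty$ while the optimum is $0$ or $-\infty$
(Section~\ref{s:examples}).

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
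Cost functions & Regular computations & Arbitrary computations\\
\hline
Uniform & \PTIME & \PTIME\\
\hline
General & \NP-complete & \textbf{NExpTime-complete}\\
\hline
General, no computation of value $-\infty$ & in \NP & \textbf{in NP}\\
\hline
\end{tabular}
\caption{The average-value problem for integer VASS. The entries in bold are
new, and the others are from~\cite{CHO19}.}
\label{tab}
\end{table}

\soft{Our contributions.}
We settle the open case (Table~\ref{tab} and Theorem~\ref{th:main}).
\begin{enumerate}
\item \emph{Decidability.} The average-value and finite-value problems are in
\NEXP.
\item \emph{Matching lower bound.} Both problems are \NEXP-hard, even if the
optimal value is promised to be $-\infty$ or $+\infty$. Since
$\NP\neq\NEXP$, the bound for lassos provably does not extend to arbitrary
computations.
\item \emph{Source of the difficulty.} If no computation has value $-\infty$,
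then both problems are in \NP. A finite optimal value is always attained, and
it is a rational number of polynomial size.
\end{enumerate}
As in~\cite{CHO19}, numbers are written in binary and the number of counters is
part of the input. Our lower bound uses both conventions.

\soft{Technical contributions.}
We start from the method that Chatterjee, Henzinger and Otop developed for
nested weighted automata of bounded width~\cite{CHO16}. A limit inferior is
decided by a sparse set of positions, so one profitable block, pumped at a
rapidly growing rate, already forces the value $-\infty$. If no such block
exists, then the contribution of the future is bounded from below, and this
bound yields a finite description of near-optimal behavior. Carrying the method
over to VASS takes three new steps.
\begin{enumerate}
\item \emph{Ordered pumping.} Our condition pumps a whole sequence of cycles at
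once, and their order matters.
\item \emph{Stretched lassos.} The approximation by lassos from~\cite{CHO16}
fails for VASS. We use a loop whose inner cycles are repeated more often in
each round. Such loops are exactly optimal, and they are described by linear
constraints.
\item \emph{A clock made of costs.} For the lower bound, we design a cost that
vanishes only when exponentially many cycles are taken in a prescribed order.
This clock lets a system without tests verify an exponentially long
computation.
\end{enumerate}

\soft{Related works.}
The closest work is~\cite{CHO19}. It provides the model and the description of
path costs by quadratic polynomials, which we reuse. A sequel~\cite{CHO20}
bounds the average of each counter separately and proves \NP-completeness for
integer VASS. There, the cost never mixes different counters. Costs that depend
on configurations also appear in average-energy games~\cite{BMRLL18} and in
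pushdown automata~\cite{MO17}. Colcombet, Ouaknine, Semukhin and
Worrell~\cite{COSW19} decide half-space reachability in Heisenberg groups by
merging equal blocks in a product of matrices. Our Lemma~\ref{l:flat} is a
version of their argument for graphs, and the comparison of a sequence with its
reversal also occurs in their paper. The lower bound uses two standard devices:
the encoding of stacks by points of a Cantor set (as in~\cite{SS95}), and the
selection of linear constraints by $0/1$ variables.

\section{Preliminaries}

\subsection{Integer VASS}

\Par{Systems and paths.}
An \emph{integer VASS} with $k$ counters is a tuple $(Q,Q_0,\delta)$, where $Q$
is a finite set of states, $Q_0\subseteq Q$ is the set of initial states, and
$\delta\subseteq Q\times Q\times\Z^k$ is a finite set of transitions. For
$e=(q,q',y)$ we write $\src(e)=q$, $\tgt(e)=q'$ and $g(e)=y$. A \emph{path} is
a sequence of consecutive transitions. A \emph{cycle} is a non-empty finite
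path that ends where it starts. It is \emph{simple} if its transitions have
pairwise distinct sources. A \emph{component} is the set of transitions inside
a strongly connected component that is reachable from $Q_0$.

\Par{Computations.}
A \emph{computation} is an infinite path from an initial state. The counters
start at $0$, and each transition $e$ adds $g(e)$ to them. A computation is
\emph{regular} if it has the form $\rho\gamma^\omega$.

\subsection{Costs and decision problems}

\Par{Cost functions.}
A cost function is given by a labeling $l\colon Q\to\N^k$. A step taken from
state $q$ with counter values $y$ costs $l(q)\cdot y$. Let $B$ be the bilinear
form on $\R^\delta$ defined on transitions by
\[
 B(e,e')=g(e)\cdot l(\src(e')).
\]
The \emph{Parikh vector} $[\rho]\in\N^\delta$ of a finite path $\rho$ counts
its transitions. We drop the brackets inside $B$. We write $|\mu|$ for the sum
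of the entries of a vector $\mu$, and $|\rho|$ for the length of $\rho$.
Started with zero counters, a path $\rho=e_1\cdots e_n$ has total cost
$S(\rho)=\sum_{i<j}B(e_i,e_j)$. Hence
\begin{equation}\label{eq:concat}
 S(\rho\sigma)=S(\rho)+B(\rho,\sigma)+S(\sigma).
\end{equation}

\Par{Values.}
Let $\pi_n$ be the prefix of length $n$ of a computation $\pi$, and let
$\pi_{p,n}$ be $\pi_n$ without its first $p$ transitions. The \emph{value} of
$\pi$ is $\liminf_{n\to\infty}S(\pi_n)/n$.

\Par{Decision problems.}
The input is an integer VASS with a labeling.
\begin{itemize}
\item \textbf{Average-value}: given also $\lambda\in\Q$, does some computation
have value at most $\lambda$?
\item \textbf{Finite-value}: does some computation have value less than
$+\infty$?
\end{itemize}

\section{Examples}\label{s:examples}

By~\eqref{eq:concat}, $S(\rho\gamma^n)=\frac12n^2B(\gamma,\gamma)+O(n)$. So a
lasso whose cycle satisfies $B(\gamma,\gamma)>0$ has value $+\infty$. In both
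examples below this holds for every lasso.

\begin{example}[Order matters]\label{ex:order}
Take states $p$ (initial) and $q$, with $l(p)=(1,0)$ and $l(q)=(0,1)$. From
each state there is a transition to each state. Transitions leaving $p$ add
$(1,-2)$, and those leaving $q$ add $(2,1)$. A cycle $\gamma$ with $i$ steps
from $p$ and $j$ steps from $q$ has $B(\gamma,\gamma)=i^2+j^2>0$. However, a
block of $n$ steps from $p$ followed by $n$ steps from $q$ has $S=-n^2-n$. Any
fixed prefix changes the cost of this block by only $O(n)$. Blocks of rapidly
growing length therefore give a computation of value $-\infty$.
\end{example}

\begin{example}[Rare resets]\label{ex:rare}
Take states $p$ (initial), $q$ and $r$, labeled by the three unit vectors of
$\N^3$ in this order. A loop $a$ at $p$ adds $(1,-1,1)$, and a loop $b$ at $q$
adds $(-1,1,1)$. Transitions $c\colon p\to q$, $d\colon q\to r$ and
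$e\colon r\to p$ add $(0,0,1)$. A cycle $\gamma$ that uses $a,b,c$ respectively
$i,j,h$ times has
\[
 B(\gamma,\gamma)=(i-j)^2+h(i+j+3h).
\]
This is positive, because a cycle with $h=0$ uses only one of the two loops.

Now consider $a^{n_1}cb^{n_1}de\;a^{n_2}cb^{n_2}de\cdots$. The costs along
$a^ncb^nd$ are $0,1,\dots,n,-n,\dots,-1,0$, and they sum to $0$. Each $e$ costs
the number of steps made before it. If $n_i$ grows fast enough, the averages
taken just before the transitions $e$ tend to $0$. All partial sums are
non-negative, so the value is $0$.
\end{example}

\section{Our Results}

We first express the cost of a path through a bounded number of cycles. We then
give the algorithm, and finally the lower bound.

\Par{Schemes.}
For a sequence $\beta=(\beta_1,\dots,\beta_m)$ of simple cycles and
$x\in\R^m$, put
\[
 \mu_\beta(x)=\sum_i x_i[\beta_i],\qquad
 J_\beta(x)=\frac12\sum_i x_i^2B(\beta_i,\beta_i)
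            +\sum_{i<j}x_ix_jB(\beta_i,\beta_j).
\]
Two facts follow directly from this formula.
\begin{description}
\item[(E)] If $\beta_i=\beta_j$ with $i\ne j$, then $J_\beta$ is affine on
every line along which only $x_i$ and $x_j$ vary, with $x_i+x_j$ fixed.
\item[(R)] If $\beta',x'$ are $\beta,x$ listed in reverse order and
$\mu=\mu_\beta(x)$, then $J_\beta(x)+J_{\beta'}(x')=B(\mu,\mu)$.
\end{description}
A \emph{scheme} is a tuple
$\tau=(\alpha_0,\beta_1,\alpha_1,\dots,\beta_m,\alpha_m)$ whose concatenation
is a path, where the $\beta_i$ are simple cycles and the \emph{connectors}
$\alpha_i$ are possibly empty paths. Put $\alpha=\alpha_0\cdots\alpha_m$, and
for $x\in\N^m$ put
$\tau(x)=\alpha_0\beta_1^{x_1}\alpha_1\cdots\beta_m^{x_m}\alpha_m$.
Equation~\eqref{eq:concat} gives
\begin{equation}\label{eq:scheme}
 S(\tau(x))=J_\beta(x)+L_\tau(x)+S(\alpha),
\end{equation}
where $L_\tau$ is the linear form
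\[
 L_\tau(x)=\sum_i x_i\Bigl(S(\beta_i)-\tfrac12B(\beta_i,\beta_i)
 +B(\alpha_0\cdots\alpha_{i-1},\beta_i)+B(\beta_i,\alpha_i\cdots\alpha_m)\Bigr).
\]
A scheme is \emph{reduced} if its cycles are pairwise distinct and
$|\alpha|\le(m+1)|Q|$. There are finitely many reduced schemes.

\begin{lemma}\label{l:flat}
For every finite path $\rho$ there are a reduced scheme $\tau$ and a vector $x$
of positive integers such that $\tau(x)$ has the same endpoints and Parikh
vector as $\rho$, and $S(\tau(x))\le S(\rho)$.
\end{lemma}
\begin{proof}
Consider all pairs $(\tau,x)$ that satisfy the statement, except that $\tau$
need not be reduced. The scheme with the single connector $\rho$ gives one such
pair. Choose a pair that minimizes first $|\alpha|$ and then $m$.

A connector of length at least $|Q|$ contains a simple cycle as a factor.
Making it a cycle of the scheme, with exponent $1$, would decrease $|\alpha|$.
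So all connectors are shorter than $|Q|$.

Suppose that $\beta_i=\beta_j$ with $i\ne j$. By (E) and~\eqref{eq:scheme}, we
can move the whole exponent $x_i+x_j$ to one of the two positions without
increasing $S$. Deleting the other occurrence keeps $|\alpha|$ and decreases
$m$, a contradiction.
\end{proof}

\Par{Proof overview.}
The main theorem is obtained in three steps.
\begin{enumerate}
\item We state a condition that implies the value $-\infty$ and can be checked
in \NEXP{} (Lemma~\ref{l:cond}).
\item We define witnesses, and show that they describe the optimal value
whenever the condition fails (Lemmas~\ref{l:sound} and~\ref{l:complete}).
\item We show that the condition can express acceptance by an exponential-time
machine (Lemmas~\ref{l:realize}--\ref{l:hard}).
\end{enumerate}

\Par{Condition for the value $-\infty$.}
\begin{description}
\item[(*)] There are a sequence $\beta$ of simple cycles from one component and
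a real vector $x\ge0$ such that $J_\beta(x)<0$.
\end{description}

\soft{The condition on the examples.}
In Example~\ref{ex:order}, let $\beta$ consist of the loop at $p$ followed by
the loop at $q$. Then $J_\beta(1,1)=-1$, so (*) holds. The opposite order gives
the value $3$. In Example~\ref{ex:rare}, $J_{(a,b)}(x)=\frac12(x_1-x_2)^2$, and
the computation of value $0$ follows the direction in which this form vanishes.

\begin{lemma}\label{l:cond}
\begin{enumerate}
\item[(1)] If (*) holds, then some computation has value $-\infty$.
\item[(2)] If (*) fails, then there is a constant $C$ such that
$S(\rho)\ge-C|\rho|$ for every path $\rho$ within a component.
\item[(3)] Condition (*) can be checked in \NEXP.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Proof of (1).}
As $J_\beta$ is continuous and homogeneous, we may take $x\in\N^m$. Join the
cycles by connectors into a scheme $\tau$ that ends where it starts, and let
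$\rho$ lead to it from an initial state. For a fixed prefix $\rho'$, the path
$\rho'\tau(nx)$ has length $O(n)$ and cost $n^2J_\beta(x)+O(n)$. So we can
choose $n_1,n_2,\dots$ successively such that the computation
$\rho\,\tau(n_1x)\tau(n_2x)\cdots$ has average at most $-i$ at the end of its
$i$-th block.

\textbf{Proof of (2).}
Apply Lemma~\ref{l:flat} to a non-empty $\rho$. Since (*) fails,
$J_\beta(x)\ge0$, and so $S(\rho)\ge L_\tau(x)+S(\alpha)$. The claim follows
because $|x|\le|\rho|$ and there are finitely many reduced schemes.

\textbf{Proof of (3).}
By (E), we may assume that the cycles in (*) are pairwise distinct. There are
at most $(|\delta|+1)^{|Q|}$ simple cycles, so we can guess $\beta$ and write
down $J_\beta$ in exponential time. Deciding whether a given rational quadratic
form takes a negative value at some $x\ge0$ is in \NP~\cite{MK87}. We apply
this test to $J_\beta$.
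\end{proof}

\begin{definition}
A \emph{witness} is a tuple $(\rho,\tau,\sigma,x)$, where
\begin{description}
\item[(W1)] $\tau$ is a scheme, $\rho$ is a path from an initial state to the
start of $\tau$, and $\sigma$ is a path from the end of $\tau$ to its start;
\item[(W2)] $x\ge0$ is rational, and $\mu=\mu_\beta(x)$ satisfies $|\mu|=1$;
\item[(W3)] $B(\beta_i,\mu)=0$ for all $i$, and $B(\alpha\sigma,\mu)=0$.
\end{description}
Its \emph{value} is $B(\rho,\mu)+L_\tau(x)$. It is \emph{small} if $\tau$,
$\sigma$ and $x$ have polynomial size, for the polynomial given by the proof of
Lemma~\ref{l:complete}.
\end{definition}

\soft{Intuition for witnesses.}
A witness describes the stretched lasso
$\rho\,\tau(n_1x)\sigma\,\tau(n_2x)\sigma\cdots$. Requirement (W3) says that
the counter changes made in one round do not affect the average cost of a much
longer later round. The return path $\sigma$ may be expensive, but averages are
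read before it is taken. In Example~\ref{ex:rare}, the scheme with cycles $a,b$
and middle connector $c$, together with $\sigma=de$ and
$x=(\frac12,\frac12)$, gives a witness of value $0$.

\begin{lemma}\label{l:sound}
If there is a witness of value $\nu$, then some computation has value at most
$\nu$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cond}(1), we may assume that (*) fails. By (W1), the cycles of
$\tau$ lie in one component. By (W3), $B(\mu,\mu)=0$. Both terms on the left of
(R) are non-negative, so $J_\beta(x)=0$.

We build $\rho\,\tau(n_1x)\sigma\,\tau(n_2x)\sigma\cdots$, using only numbers
$n_i$ for which $n_ix$ is integral. Let $\rho_i$ be the prefix before the
$i$-th block. By (W3), $B(\rho_i,\mu)=B(\rho,\mu)$.
Equations~\eqref{eq:concat} and~\eqref{eq:scheme} then give
\[
 S(\rho_i\tau(nx))=S(\rho_i)+B(\rho_i,\alpha)+S(\alpha)+n\nu,
 \qquad |\rho_i\tau(nx)|=|\rho_i|+|\alpha|+n .
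\]
For $n=n_i$ large enough, the quotient is at most $\nu+1/i$.
\end{proof}

\begin{lemma}\label{l:complete}
Assume that (*) fails, and let $\pi$ be a computation of value
$\lambda<+\infty$. Then
\begin{enumerate}
\item[(1)] $\lambda>-\infty$, and
\item[(2)] there is a small witness of value at most $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Proof of (1).}
Choose $n_1<n_2<\cdots$ such that $S(\pi_{n_i})/n_i\to\lambda$ and
$[\pi_{n_i}]/n_i$ converges to some vector $\mu^0$. Let $D$ be the set of
transitions that occur infinitely often in $\pi$, and let $p_0$ be a position
after which only transitions from $D$ occur. The set $D$ is strongly connected
and lies within a component. For $p\ge p_0$ put $h(p)=B(\pi_p,\mu^0)$.
By~\eqref{eq:concat},
\begin{equation}\label{eq:tail}
 \lim_{i\to\infty}S(\pi_{p,n_i})/n_i=\lambda-h(p).
\end{equation}
By Lemma~\ref{l:cond}(2), this limit is at least $-C$. Hence $\lambda$ is
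finite, and $h(p)\le\lambda+C$ for all $p\ge p_0$.

\textbf{Proof of (2).}
\emph{Cycles over $D$ are neutral.}
Let $\gamma$ be a cycle over $D$. Pick $p\ge p_0$ such that $\pi_p$ ends at the
start of $\gamma$. Apply Lemma~\ref{l:cond}(2) to $\gamma^t\pi_{p,n_i}$, divide
by $n_i$, and let $i\to\infty$. This gives
$tB(\gamma,\mu^0)+\lambda-h(p)\ge-C$ for every $t\in\N$. Thus
$B(\gamma,\mu^0)\ge0$.

So the weights $B(e,\mu^0)$ form no negative cycle in $D$. Shortest distances
from a fixed state give a potential $\varphi$ such that
\[
 \omega(e)=B(e,\mu^0)+\varphi(\src(e))-\varphi(\tgt(e))\ge0
 \qquad\text{for all }e\in D.
\]
The sum of $\omega$ along $\pi_{p_0,p}$ equals $h(p)+O(1)$, so it is bounded.
Every $e\in D$ occurs infinitely often, so $\omega$ vanishes on $D$. Therefore
\begin{equation}\label{eq:neutral}
 B(\gamma,\mu^0)=0\qquad\text{for every cycle $\gamma$ over $D$.}
\end{equation}

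\emph{Extracting a scheme.}
Apply Lemma~\ref{l:flat} to each path $\pi_{p_0,n_i}$. After passing to a
subsequence, we obtain one reduced scheme $\tau$ over $D$ and exponent vectors
$x^{(i)}$ such that $x^{(i)}/n_i$ converges to some $x^0\ge0$. Then
$\mu_\beta(x^0)=\mu^0$. Since $J_\beta(x^{(i)})\ge0$, we have
$S(\pi_{p_0,n_i})\ge L_\tau(x^{(i)})+S(\alpha)$. Put $\rho=\pi_{p_0}$.
By~\eqref{eq:tail},
\[
 B(\rho,\mu^0)+L_\tau(x^0)\le\lambda .
\]

\emph{Few cycles suffice.}
Consider the polytope of all $x\ge0$ such that $|\mu_\beta(x)|=1$ and
$B(\gamma,\mu_\beta(x))=0$ for every cycle $\gamma$ over $D$. It contains $x^0$
by~\eqref{eq:neutral}. The Parikh vectors of these cycles are spanned by those
of at most $|\delta|$ simple cycles. So the polytope is defined by $x\ge0$ and
at most $|\delta|+1$ equations with coefficients of polynomial size.

Let $x$ be a vertex that minimizes the linear function
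$B(\rho,\mu_\beta(x))+L_\tau(x)$, and put $\mu=\mu_\beta(x)$. The minimum is at
most $\lambda$. The vertex has at most $|\delta|+1$ non-zero entries, and by
Cramer's rule they are rationals of polynomial size. Delete from $\tau$ all
cycles with $x_i=0$, merging the adjacent connectors. This changes neither
$\mu$ nor $L_\tau(x)$.

\emph{Short connectors suffice.}
We have $B(\mu,\mu)=0$, so $J_\beta(x)=0$ by (R). Suppose that a connector
$\alpha_i$ contains a simple cycle $\gamma$ as a factor. Removing $\gamma$
subtracts from $L_\tau(x)$ the quantity
\[
 \vartheta=\sum_{j\le i}x_jB(\beta_j,\gamma)+\sum_{j>i}x_jB(\gamma,\beta_j).
\]
Insert $\gamma$, with exponent $\varepsilon>0$, into the sequence $\beta$ after
its first $i$ cycles. The form $J$ of the new sequence has the value
$\varepsilon\vartheta+\frac12\varepsilon^2B(\gamma,\gamma)$. As (*) fails, this
is non-negative for all $\varepsilon>0$, so $\vartheta\ge0$. We can therefore
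remove cycles until every connector is shorter than $|Q|$.

Finally, let $\sigma$ be a shortest path over $D$ from the end of $\tau$ to its
start. Each $\beta_i$ is a cycle over $D$, and $\alpha\sigma$ is empty or a
cycle over $D$. So (W3) holds, and $(\rho,\tau,\sigma,x)$ is the required
witness.
\end{proof}

\begin{remark}\label{r:value}
By Lemmas~\ref{l:cond}(1) and~\ref{l:complete}(1), condition (*) holds exactly
when some computation has value $-\infty$. If it fails, then by
Lemmas~\ref{l:sound} and~\ref{l:complete} the infimum over computations equals
the infimum over small witnesses. Small witnesses use finitely many triples
$(\tau,\sigma,x)$. For each triple, minimizing $B(\rho,\mu)$ over $\rho$ is a
shortest-path problem with weights $B(e,\mu)$. Its optimum is $-\infty$ or is
attained by a path shorter than $|Q|$. Hence a finite infimum is a rational of
polynomial size, and some computation attains it.
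\end{remark}

\Par{The algorithm.}
Nondeterministically run one of the following two tests.
\begin{enumerate}
\item Accept if (*) holds (Lemma~\ref{l:cond}(3)).
\item Guess $\tau,\sigma,x$ of polynomial size. Check that $\tau$ is reachable,
that $\sigma$ returns to its start, and that (W2) and (W3) hold. Compute
$\inf_\rho B(\rho,\mu)$ with the Bellman--Ford algorithm, and accept if
$\inf_\rho B(\rho,\mu)+L_\tau(x)\le\lambda$.
\end{enumerate}
For the finite-value problem, omit the comparison with $\lambda$. The algorithm
is correct by Lemmas~\ref{l:cond}, \ref{l:sound} and~\ref{l:complete}. The
first test is in \NEXP{} and the second is in \NP.

\Par{Hardness results.}
We reduce from an acceptance problem for \emph{two-stack machines}. Such a
machine has states $0,\dots,F$ with $F\ge1$, a set $I$ of instructions, and two
stacks over $\{0,1\}$. Initially each stack holds infinitely many zeros. An
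instruction $\iota$ leads from state $\src(\iota)$ to state $\tgt(\iota)$, and
pushes or pops a specified symbol on a specified stack. A pop is enabled only
if its symbol is on top.

Given a machine and $n\ge1$ in unary, put $N=2^n$ and $M=N/2$. The machine
\emph{accepts} if it has a run of exactly $M$ steps from state $0$ to state
$F$. Deciding acceptance is \NEXP-hard. Indeed, the two stacks can hold the
tape of a nondeterministic Turing machine, the control can write its input, and
a loop at $F$ can pad the run.

\soft{Key ideas.}
The exponents in (*) can be read as durations, which turns $J_\beta$ into a
double integral. Each simple cycle of our system carries a \emph{slot number}
below $N$. A first cost, the clock, penalizes slot numbers that appear out of
order. When they appear in order, a second cost evaluates a quadratic form on
the counters at the end of every slot. These forms check a run of the machine.

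\Par{Letters and forms.}
Fix a set of \emph{types}. Each type is allowed in all slots, in the even
slots, in the odd slots, or only in slot $0$. A \emph{letter} is a pair
$(\theta,w)$, where $w\in\{0,\dots,N-1\}$ is a slot in which the type $\theta$
is allowed. Let $b_1,\dots,b_n$ be the binary digits of $w$, most significant
first.

The \emph{letter graph} has a vertex $\mathit{hub}$ and vertices
$(\theta,i,b)$. It is the union, over all letters, of the cycles
\[
 \mathit{hub}\to(\theta,1,b_1)\to(\theta,2,b_2)\to\cdots\to(\theta,n,b_n)\to\mathit{hub}.
\]
It has $O(n)$ vertices and edges per type. For our four kinds of types, its
simple cycles are exactly the rotations of these cycles. A function on letters
is \emph{additive} if it is given as the sum of rational edge weights along the
cycle of the letter. For example, any sum of functions that each depend only on
$\theta$ and on at most two adjacent digits is additive.

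A \emph{trajectory} is a step function from an interval $[0,T]$, with $T>0$, to
letters. Along a trajectory, functions of letters become functions of time. A
\emph{form} is a sum of terms
\[
 \langle\varphi,\psi\rangle=\iint_{t'<t}\varphi(t')\,\psi(t)\,dt'\,dt
 \qquad\text{with $\varphi,\psi$ additive.}
\]
The product
$(\int\varphi)(\int\psi)=\langle\varphi,\psi\rangle+\langle\psi,\varphi\rangle$
is a form, and $T=\int1$ may be used as a factor in such a product. Stretching
time by a factor $c$ multiplies a form by $c^2$. So it suffices to study its
sign for $T=1$.

\begin{lemma}\label{l:realize}
Given a form $\Psi$, one can construct in polynomial time a strongly connected
integer VASS with a labeling, and a constant $c>0$, with the following
property. Its simple cycles correspond, up to rotation, to the letters. For
every non-zero $x\ge0$, the number $J_\beta(x)$ is $c$ times the value of
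$\Psi$ on the trajectory that spends time $x_i$ on the letter of $\beta_i$, for
$i=1,\dots,m$ in this order.
\end{lemma}
\begin{proof}
Let $\Psi=\sum_\kappa\langle\varphi_\kappa,\psi_\kappa\rangle$. After
multiplying $\Psi$ by a positive constant $c$, all edge weights are integers.
Subdivide every edge of the letter graph by a new state. Label the old vertices
by $0$, and make the hub initial.

For each $\kappa$ use two counters. The first half of a subdivided edge adds
the $\varphi_\kappa$-weight of the edge to the first counter and subtracts it
from the second. The second half changes nothing. At the new state, the
coefficients of the two counters are the positive and the negative part of the
$\psi_\kappa$-weight of the edge. Then
$B(\gamma,\gamma')=\sum_\kappa\varphi_\kappa(\gamma)\psi_\kappa(\gamma')$ for
all simple cycles $\gamma,\gamma'$. The claim now follows from the definition
of $J_\beta$.
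\end{proof}

For a trajectory with $T=1$, let $\Inv$ be the area of the set of
\emph{inversions}, i.e., pairs $t'<t$ with $w(t')>w(t)$. Call the trajectory
\emph{punctual} if $w(t)=\lfloor Nt\rfloor$ for almost all $t$.

\begin{lemma}\label{l:clock}
One can construct in polynomial time a form $\Clk$ such that, on every
trajectory with $T=1$,
\begin{enumerate}
\item[(1)] $0\le\Inv\le8N\cdot\Clk$, and
\item[(2)] $\Clk=0$ if and only if the trajectory is punctual.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_0=1$ and $r_i=(-1)^{b_i}$, and for $0\le i<n$ put $s_i=r_ir_{i+1}$.
These functions are additive. Since $r_i=s_0\cdots s_{i-1}$, the signs
$s_0,\dots,s_{n-1}$ determine $w$. With $\Gamma=16nN^2+2$, define
\[
 E_i=\langle r_i,s_i\rangle-2^{-i-1}\,T\!\int\! s_i+2^{-i-2}\,T^2,
 \qquad
 \Clk=\sum_{i=0}^{n-1}(\Gamma+1)^{n-1-i}E_i .
\]
All coefficients have polynomially many bits.

\emph{Comparison with punctual time.}
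Fix a trajectory with $T=1$, and let $R_i(t)=\int_0^tr_i$. A star marks the
corresponding functions for $w^*(t)=\lfloor Nt\rfloor$. We ignore the finitely
many multiples of $1/N$. The $r_i^*$ are the Rademacher functions, and $R_i^*$
is a triangular wave of height $2^{-i}$. Put $a_i=2^{-i-1}-R_i^*$, and let
$Z_i$ be the set of odd multiples of $2^{-i-1}$ in $[0,1]$. Then
\[
 s_i^*=\operatorname{sign}a_i,\qquad |a_i(t)|=\dist(t,Z_i),\qquad
 \int|a_i|=2^{-i-2}.
\]
Let $X_i=\{t:s_i(t)\ne s_i^*(t)\}$ and $D_i=\int_{X_i}|a_i|$. The set where
$|a_i|\le y$ has measure at most $2^{i+1}y$. Hence
\begin{equation}\label{eq:measure}
 D_i\ \ge\ \int_0^\infty\max\bigl(0,\,|X_i|-2^{i+1}y\bigr)\,dy
 \ =\ \frac{|X_i|^2}{2^{i+2}}\ \ge\ \frac{|X_i|^2}{2N}.
\end{equation}
From the definition of $E_i$,
\begin{align}
 E_i&=\int(|a_i|-a_is_i)+\int(R_i-R_i^*)s_i\notag\\
    &=2D_i+\int(R_i-R_i^*)s_i^*+\int(R_i-R_i^*)(s_i-s_i^*).\label{eq:E}
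\end{align}

\emph{The two error terms.}
Outside $\bigcup_{h<i}X_h$ we have $r_i=r_i^*$. The first integral in the last
line of~\eqref{eq:E} equals $\int(r_i-r_i^*)A_i$, where
$A_i(t)=\int_t^1s_i^*$. The function $s_i^*$ has mean zero between consecutive
multiples of $2^{-i}$, so $A_i$ vanishes at these multiples. They include $Z_h$
for every $h<i$. As $A_i$ is $1$-Lipschitz, $|A_i|\le|a_h|$ for $h<i$. So the
first integral has absolute value at most $2\sum_{h<i}D_h$.

Next, $|R_i-R_i^*|\le2\sum_{h<i}|X_h|$. By~\eqref{eq:measure}, the second
integral has absolute value at most
\[
 4|X_i|\sum_{h<i}|X_h|
 \ \le\ \frac{|X_i|^2}{2N}+8N\Bigl(\sum_{h<i}|X_h|\Bigr)^2
 \ \le\ D_i+16nN^2\sum_{h<i}D_h .
\]
Altogether, $E_i\ge D_i-\Gamma\sum_{h<i}D_h$. Since
$(\Gamma+1)^{n-1-h}-\Gamma\sum_{i>h}(\Gamma+1)^{n-1-i}=1$, we obtain
\begin{equation}\label{eq:clk}
 \Clk\ \ge\ \sum_iD_i .
\end{equation}

\textbf{Proof of (1).}
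Let $d(t)$ be the distance from $t$ to the interval $[w(t)/N,(w(t)+1)/N]$, and
let $\Delta(t)=\sum_{i:\,t\in X_i}|a_i(t)|$. We claim that
$d(t)\le2N\Delta(t)$. This is clear if $\Delta(t)\ge1/(2N)$.

Otherwise, every $i$ with $t\in X_i$ has a point of $Z_i$ at distance less than
$1/(2N)$ from $t$. The $Z_i$ are disjoint sets of multiples of $1/N$, so there
is at most one such $i$. If there is none, then $d(t)=0$. If there is one, let
$\xi\in Z_i$ be the nearby point. Crossing $\xi$ flips $s_i^*$ and no other
sign. So $w(t)$ is the slot on the other side of $\xi$, and
$d(t)\le|t-\xi|=\Delta(t)$. This proves the claim.

Every inversion $t'<t$ satisfies $t-t'\le d(t')+d(t)$. Hence $t-t'\le2d(t')$ or
$t-t'\le2d(t)$. By~\eqref{eq:clk},
\[
 \Inv\le4\int d\le8N\int\Delta=8N\sum_iD_i\le8N\cdot\Clk .
\]

\textbf{Proof of (2).}
On a punctual trajectory, every $E_i$ is $0$ by~\eqref{eq:E}. Conversely, if
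$\Clk=0$, then every $X_i$ has measure zero by~\eqref{eq:clk}
and~\eqref{eq:measure}.
\end{proof}

\Par{Registers and histories.}
We now fix a set of real \emph{registers} and give each type $\theta$ an
\emph{increment} $z(\theta)$, which is zero or a signed unit vector. A
\emph{history} is a sequence $Y_0,\dots,Y_{N-1}$ of register vectors such that
each $Y_j-Y_{j-1}$ is a non-negative combination of increments allowed in slot
$j$, where $Y_{-1}=0$. For quadratic forms $q_0,q_1,q_2$ on the registers, put
\[
 \Phi(Y)=\sum_{j\text{ even}}q_0(Y_j)+\sum_{j\text{ odd}}q_1(Y_j)+q_2(Y_{N-1}).
\]

\begin{lemma}\label{l:history}
From a machine and $n$, one can construct in polynomial time registers, types
and rational quadratic forms $q_0,q_1,q_2$ such that the machine accepts if and
only if some history has $\Phi(Y)<0$. One of the types has increment zero and
is allowed in all slots.
\end{lemma}
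\begin{proof}
\emph{Linear constraints for one step.}
Encode a stack $a_1a_2\cdots$, listed from the top, by
$\sum_i2a_i3^{-i}\in[0,1]$. Pushing $a$ is the map $u\mapsto(u+2a)/3$, and
popping $a$ is the map $u\mapsto3u-2a$. A pop that is not enabled gives a
number in $[-2,-1]\cup[2,3]$.

All values will be scaled by a register $H$. Let $f_{\iota,h}(u,H)$ be the
effect of instruction $\iota$ on stack $h\in\{1,2\}$. It is one of $u$,
$(u+2aH)/3$ and $3u-2aH$. Let $U$ and $V$ be two vectors of registers, each
with coordinates $c,u_1,u_2,y$ and $(x_\iota)_{\iota\in I}$. We write the
coordinates of $V$ with primes. Put $G=2F|I|+13$, and consider these
constraints:
\begin{description}
\item[(C1)] $\sum_\iota x'_\iota=H$,\quad $c=\sum_\iota\src(\iota)x'_\iota$,\quad
$c'=\sum_\iota\tgt(\iota)x'_\iota$;
\item[(C2)] $0\le u'_h\le H$\quad and\quad
$|u'_h-f_{\iota,h}(u_h,H)|\le3(H-x'_\iota)$\quad for all $h$ and $\iota$;
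\item[(C3)] $G(H-y')=H-y$.
\end{description}
Write them as inequalities $\ell\le0$, where $\ell$ ranges over a list
$\mathcal L_0$ of linear forms in $(H,U,V)$.

\emph{A penalty for fractional choices.}
Write $a_+=\max(a,0)$. For $H\ge0$ let
\[
 W(x,H)=(4x-3H)_+^2+(H-4x)_+^2+H^2-2(2x-H)^2 .
\]
It equals $8x^2$ for $x\le H/4$ and $8(x-H)^2$ for $x\ge3H/4$. In between, it
is at least $H^2/2$. So $W(x,H)\ge\dist(x,\{0,H\})^2$, and $W$ vanishes at
$x=0$ and at $x=H$. Let $\mathcal L$ be $\mathcal L_0$ extended by the forms
$4x'_\iota-3H$ and $H-4x'_\iota$ for all $\iota$.

\emph{The construction.}
The registers are $H$, $U$, $V$ and $P=(P_\ell)_{\ell\in\mathcal L}$. Besides
the zero increment, we allow the following:
\begin{itemize}
\item in slot $0$, increasing $H$;
\item in even slots, increasing or decreasing any coordinate of $U$ or $P$;
\item in odd slots, increasing or decreasing any coordinate of $V$, and
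increasing any coordinate of $P$.
\end{itemize}
With Euclidean norms, the quadratic forms are
\begin{align*}
 q_0&=\|U-V\|^2+2\|P\|^2,\\
 q_1&=2\sum_{\ell\in\mathcal L}\bigl(P_\ell+\ell(H,U,V)\bigr)^2
      +\sum_\iota\bigl(H^2-2(2x'_\iota-H)^2\bigr),\\
 q_2&=(c'-FH)^2-\tfrac14(H-y')^2 .
\end{align*}

For $1\le i\le M$, \emph{round} $i$ consists of the slots $2i-2$ and $2i-1$.
Let $U_i,V_i$ be the values of $U,V$ after round $i$, and let $V_0=0$. A
history chooses $H\ge0$ and all $U_i,V_i$ freely. In each round it also chooses
two values $e\le e'$ of each $P_\ell$, which contribute $2e^2+2(e'+\ell)^2$.
This contribution is at least $(e'-e+\ell)^2\ge\ell_+^2$. Equality holds for
$e=-\ell_+/2$ and $e'=e+(-\ell)_+$. So the minimum of $\Phi$ over the choices
for $P$ is
\begin{multline}\label{eq:penalty}
 \sum_{i=1}^M\Bigl(\|U_i-V_{i-1}\|^2
 +\sum_{\ell\in\mathcal L_0}\ell(H,U_i,V_i)_+^2
 +\sum_\iota W(x_\iota(V_i),H)\Bigr)\\
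 +\bigl(c(V_M)-FH\bigr)^2-\eta^2,
 \qquad\text{where }\eta=\tfrac12\,|H-y(V_M)| .
\end{multline}

\emph{From a run to a history.}
Given an accepting run, take $H=1$ and $U_i=V_{i-1}$. Let $V_i$ hold the state
and the stacks after step $i$, the indicator vector of the $i$-th instruction,
and $y=1-G^{-i}$. Then (C1)--(C3) hold. For the instructions that are not
taken, (C2) holds because $f_{\iota,h}(\cdot,1)$ maps $[0,1]$ into $[-2,3]$.
So~\eqref{eq:penalty} equals $-G^{-2M}/4<0$.

\emph{From a history to a run.}
Suppose that~\eqref{eq:penalty} is negative. Then $\eta>0$, and each of its
other terms is below $\eta^2$. Thus $U_i$ is within $\eta$ of $V_{i-1}$, every
constraint holds up to an error of $\eta$, every $x_\iota(V_i)$ is within
$\eta$ of $\{0,H\}$, and $c(V_M)$ is within $\eta$ of $FH$.

Put $\zeta_i=H-y(V_i)$. Then $\zeta_0=H$, and (C3) gives
$|G\zeta_i-\zeta_{i-1}|\le2\eta$. Hence
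\[
 2\eta=|\zeta_M|\le G^{-M}H+\frac{2\eta}{G-1}\le G^{-M}H+\eta .
\]
So $H>0$. We rescale to $H=1$, and then $\eta\le G^{-M}$.

Since $(|I|+1)\eta<1$, the first equation of (C1) shows that in round $i$
exactly one coordinate $x_\iota(V_i)$ is within $\eta$ of $1$. Let $\iota_i$ be
its instruction. By the other two equations, the integers $\src(\iota_i)$ and
$\tgt(\iota_{i-1})$ differ by at most $(2F|I|+3)\eta<1$, so they are equal. In
the same way, $\src(\iota_1)=0$ and $\tgt(\iota_M)=F$.

It remains to check that all pops are enabled. Start from $(0,0)$ and apply the
affine maps of $\iota_1,\dots,\iota_i$ exactly. Let $\varepsilon_i$ be the
largest difference between the two results and the stack coordinates of $V_i$.
The maps are $3$-Lipschitz, so (C2) gives
$\varepsilon_i\le3(\varepsilon_{i-1}+\eta)+4\eta$. As $\varepsilon_0=0$, we get
$\varepsilon_i\le\frac72(3^i-1)\eta$. So the exact results are at distance at
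most
\[
 \varepsilon_i+\eta\le4\cdot3^M\eta\le4\,(3/13)^M<1
\]
from $[0,1]$. The first pop that is not enabled would give a distance of at
least $1$. Hence $\iota_1\cdots\iota_M$ is an accepting run.
\end{proof}

\begin{lemma}\label{l:hard}
From a machine and $n$, one can construct in polynomial time an integer VASS
with a labeling such that
\begin{enumerate}
\item[(1)] if the machine accepts, then some computation has value $-\infty$,
and
\item[(2)] otherwise, every computation has value $+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the types and quadratic forms of Lemma~\ref{l:history}. A trajectory
defines the history $Y_j=\int_{\{t:\,w(t)\le j\}}z(t)\,dt$. For $p\in\{0,1\}$,
let $c_p(w)$ be the number of slots $j\ge w$ of parity $p$. Then
\[
 c_0(w)=\tfrac12(N-w-b_n),\qquad c_1(w)=\tfrac12(N-w+b_n).
\]
Let $q_p(\cdot,\cdot)$ be the symmetric bilinear form of $q_p$. Expanding each
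$q_p(Y_j)$ as a double integral gives
\begin{equation}\label{eq:phi}
 \Phi(Y)=2\sum_{p=0}^1\iint_{t'<t}
 c_p\bigl(\max(w(t'),w(t))\bigr)\,q_p\bigl(z(t'),z(t)\bigr)\,dt'\,dt
 +q_2\Bigl(\int z\Bigr).
\end{equation}

Let $\widehat\Phi$ be the right-hand side with the maximum replaced by $w(t)$.
This is a form of polynomial size. To see it, expand $z(t')$ in coordinates.
Each coordinate depends only on the type at time $t'$. It is multiplied by a
function of the type at time $t$ and by $c_p(w(t))$, which is affine in the
digits. Both factors, the one at $t'$ and the one at $t$, are therefore
additive. The last term of~\eqref{eq:phi} is a combination of products of
integrals.

Let $\Lambda$ bound the absolute values of the entries of the matrices of $q_0$
and $q_1$. The integrands of $\Phi(Y)$ and $\widehat\Phi$ differ only on
inversions. So for $T=1$, Lemma~\ref{l:clock}(1) gives
\[
 |\widehat\Phi-\Phi(Y)|\le2N\Lambda\cdot\Inv\le16N^2\Lambda\cdot\Clk .
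\]
Define $\Psi=(16N^2\Lambda+1)\,\Clk+\widehat\Phi$. For $T=1$ we then have
\begin{equation}\label{eq:psi}
 \Psi\ge\Clk+\Phi(Y),\qquad
 \text{and $\Psi=\Phi(Y)$ on punctual trajectories.}
\end{equation}
The VASS is obtained by applying Lemma~\ref{l:realize} to $\Psi$.

\textbf{Proof of (1).}
Take a history with $\Phi(Y)<0$. Scale it down until, in each slot, the
coefficients of the increments sum to at most $1/N$. The value of $\Phi$ stays
negative. In the time interval $[j/N,(j+1)/N]$, play the letters of slot $j$
for these durations, and fill the remaining time with the zero increment. This
trajectory is punctual, so $\Psi<0$ by~\eqref{eq:psi}. Hence (*) holds, and
Lemma~\ref{l:cond}(1) applies.

\textbf{Proof of (2).}
Now $\Phi\ge0$ on all histories. By~\eqref{eq:psi}, $\Psi\ge\Clk\ge0$, so (*)
fails. Suppose that some computation has value below $+\infty$.
Lemma~\ref{l:complete} gives a witness, and hence $\beta$ and $x\ne0$ such that
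$\mu=\mu_\beta(x)$ satisfies $B(\mu,\mu)=0$. By (R), the form $\Psi$ vanishes
both on the corresponding trajectory and on its reversal. Rescale to $T=1$.
Then $\Clk=0$ on both, so both are punctual by Lemma~\ref{l:clock}(2). This is
impossible, since $N\ge2$.
\end{proof}

The algorithm, Remark~\ref{r:value} and Lemma~\ref{l:hard} together give the
main result.

\begin{theorem}\label{th:main}
For integer VASS with general cost functions and arbitrary computations:
\begin{enumerate}
\item[(a)] the average-value and finite-value problems are \NEXP-complete;
\item[(b)] they remain \NEXP-hard under the promise that either some
computation has value $-\infty$ or all computations have value $+\infty$;
\item[(c)] they are in \NP{} under the promise that no computation has value
$-\infty$; and
\item[(d)] if the infimum of the values of computations is finite, then it is
attained, and it is a rational number of polynomial size.
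\end{enumerate}
\end{theorem}

\end{document}
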